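\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\Ga}{\Gamma^1}
\newcommand{\Gb}{\Gamma^2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inverse Scattering at Fixed Energy in Asymptotically Flat Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, waves of one fixed energy $\lambda>0$ are sent from infinity towards an asymptotically flat black hole and observed at infinity. We show that the reflection coefficients $R(\lambda,l)$ of massless Dirac fields, or of electromagnetic fields, determine the conformal class of any static spherically symmetric black hole with a nondegenerate horizon, and the metric itself when $g_{tt}g_{rr}=-1$. We assume no analyticity, no field equation and no rate of convergence to the flat metric, and we only need a set of angular momenta of upper logarithmic density larger than $\frac12$. Uniqueness is also proved for rotating metrics of Kerr type with an arbitrary mass function, and for bounded integrable radial potentials outside an absorbing ball. In potential scattering without absorption, uniqueness is known to fail for such general tails. Our main tool is a uniqueness theorem for the interpolation of $R(\lambda,l)$ to complex angular momenta. It applies where Carlson's theorem just fails, and it rests on the flux lost through the horizon. Finally, we show that the electromagnetic transmission coefficients at one energy never suffice.
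\end{abstract}

\section{Introduction}

A distant observer knows a black hole through the waves that it sends back, and it is natural to ask how much of the geometry is recorded in waves of a single energy. Daud\'e and Nicoleau, who had recovered the parameters of a Reissner-Nordstr\"om black hole from high energy data \cite{DN1}, answered this question in \cite{DN2} for a positive cosmological constant $\Lambda$. They proved that the reflection coefficients of Dirac waves at one energy determine the radial profile of a black hole lying between an event horizon and a cosmological horizon. Local, massive and rotating versions followed \cite{DGN,Go,DN3}. In all these fixed energy results, both ends of space are horizons. The radial equation then lives on a finite Liouville interval, and the scattering data are of exponential type in the angular momentum.

For an isolated black hole ($\Lambda=0$) the Liouville interval is infinite and this method breaks down. The difficulty is a real one. On a Euclidean end, data at one energy do not in general determine what lies at finite distance: there are radial potentials on $\R^3$, decaying like $r^{-3/2}$, all of whose phase shifts vanish at a given energy (Newton \cite{Ne}, Sabatier \cite{Sa}; see \cite{CS}), and in the plane there are such transparent potentials in the Schwartz class \cite{GN}. Accordingly, the known uniqueness theorems require compact support or exponential decay \cite{No,Ra,Ho}, or a tail that is analytic or of a prescribed form \cite{DN4,WY}. Otherwise one recovers only asymptotic expansions at infinity \cite{JSB,WY}. Loeffel \cite{Lo} proved uniqueness for general tails, but from the interpolation of the phase shifts to non-physical angular momenta. The recently announced solution of the anisotropic Calder\'on problem \cite{OA} concerns compact manifolds and does not address the passage from infinity to finite distance.

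We show in this paper that the horizon removes this obstruction. To our knowledge, these are the first global uniqueness theorems at fixed energy on a flat end in which the tails are neither exponentially close to each other nor subject to a rigidity assumption such as analyticity.

\subsection{Asymptotically flat black holes}

In terms of a Regge-Wheeler variable $x\in\R$, the exterior of a static spherically symmetric black hole carries the metric
\begin{equation}\label{Metric}
 g=F(x)(dt^2-dx^2)-r(x)^2d\omega^2=r^2\big(a(x)^2(dt^2-dx^2)-d\omega^2\big),\qquad a=\frac{\sqrt F}{r},
\end{equation}
where $d\omega^2$ is the round metric of $S^2$. The horizon is at $x=-\infty$, and $r\to\infty$ as $x\to+\infty$. We assume only that
\begin{equation}\label{A}
 a\in C^1(\R),\quad a>0,\quad \int_{-\infty}^0(a+|a'|)\,dx<\infty,\quad \lim_{x\to+\infty}a(x)=0,\quad \lim_{x\to+\infty}x^2a'(x)=-1.
\end{equation}
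The integral converges at every nondegenerate horizon, where $a$ and $a'$ decay exponentially. The two limits express asymptotic flatness and imply $xa(x)\to1$. The Schwarzschild and non-extremal Reissner-Nordstr\"om metrics satisfy (\ref{A}).

We also consider the rotating metrics of Kerr type \cite{GG}
\begin{equation}\label{Kerr}
 g=\frac{\Delta}{\Sigma}(dt-J\sin^2\theta\,d\varphi)^2-\frac{\sin^2\theta}{\Sigma}\big((r^2+J^2)d\varphi-J\,dt\big)^2-\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
\end{equation}
where $\Sigma=r^2+J^2\cos^2\theta$, $J\in\R$ and $r>r_+>0$. Here $\Delta$ is any smooth function on $[r_+,\infty)$ that has a simple zero at $r_+$, is positive beyond it, and satisfies $\Delta'(r)/r\to2$ at infinity. The Kerr-Newman metric corresponds to $\Delta=r^2-2Mr+J^2+Q^2$. In this case $x$ is defined by $dx=(r^2+J^2)\,dr/\Delta$.

\subsection{The scattering matrix and statement of the results}

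Fix $\lambda>0$. On the background (\ref{Metric}), the massless Dirac equation and the Maxwell equations separate (see \cite{DN2,Ba}) into the equations
\begin{align}
 \big(-i\Ga\partial_x-l\,a(x)\Gb\big)\psi&=\lambda\psi,\qquad
 \Ga=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \Gb=\begin{pmatrix}0&1\\1&0\end{pmatrix},\label{Dirac}\\
 -u''+l(l+1)a(x)^2u&=\lambda^2u,\label{Maxwell}
\end{align}
indexed by $l\in\N^*$. The transmission and reflection coefficients $T(\lambda,l)$ and $R(\lambda,l)$ of a wave coming from infinity are defined by the solutions such that
\begin{align*}
 \psi&\sim(0,Te^{-i\lambda x}),& u&\sim Te^{-i\lambda x},& x&\to-\infty,\\
 \psi&\sim(Re^{i\lambda x},e^{-i\lambda x}),& u&\sim e^{-i\lambda x}+Re^{i\lambda x},& x&\to+\infty.
\end{align*}
Only $R$ is accessible to a distant observer. The origin of $x$ is arbitrary, and replacing $a$ by $a(\cdot+c)$ multiplies $R$ by $e^{2i\lambda c}$. We use sets $\mathcal L\subset\N^*$ of angular momenta that satisfy the quantitative M\"untz condition
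\begin{equation}\label{Muntz}
 \limsup_{\rho\to\infty}\ \frac1{\log\rho}\sum_{l\in\mathcal L,\ l\le\rho}\frac1l>\frac12 .
\end{equation}
Throughout, a tilde marks the quantities attached to a second black hole.

\begin{theorem}\label{Main}
Consider two black holes (\ref{Metric}) satisfying (\ref{A}), an energy $\lambda>0$ and a set $\mathcal L$ satisfying (\ref{Muntz}). Assume that, either for Dirac fields or for electromagnetic fields, there is $c\in\R$ such that
$$R(\lambda,l)=e^{2i\lambda c}\tilde R(\lambda,l),\qquad\forall l\in\mathcal L.$$
Then $a(x)=\tilde a(x+\sigma)$ for some $\sigma\in\R$ and all $x\in\R$, so that the two exteriors are conformally isometric. If both metrics have the form $F\,dt^2-F^{-1}dr^2-r^2d\omega^2$, they are isometric.
\end{theorem}

For the metrics (\ref{Kerr}) we use scalar waves, $\Box_g\phi=0$, proportional to $e^{-i\lambda t+im\varphi}$. The integer $m$ is called non-superradiant if $\lambda>mJ/(r_+^2+J^2)$. For such $m$, the reflection operator $\mathcal R_m(\lambda)$ maps the incoming angular profile at infinity to the outgoing one. It acts on the functions of $L^2(S^2)$ with azimuthal number $m$ (see Section \ref{Radial}).

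\begin{theorem}\label{Rotating}
Consider two black holes (\ref{Kerr}) with $J\ne0$, and an energy $\lambda>0$. Assume that $\mathcal R_m(\lambda)=e^{2i\lambda c}\tilde{\mathcal R}_m(\lambda)$ for some $c\in\R$ and for three values of $m$ that are non-superradiant for both. Then $J=\tilde J$, $r_+=\tilde r_+$ and $\Delta=\tilde\Delta$.
\end{theorem}

The same mechanism operates in ordinary potential scattering. Consider the Schr\"odinger equation of energy $\lambda^2$ with a real radial potential $q\in L^1\cap L^\infty(r_0,\infty)$, outside the ball of radius $r_0>0$ in $\R^3$. Impose the absorbing condition $\partial_r\phi=-i\eta_0\phi$ at $r=r_0$, where $\Re\eta_0>0$, and let $S_l(\lambda)$ be the eigenvalues of the scattering matrix.

\begin{theorem}\label{Ball}
For one $\lambda>0$ and any $\mathcal L$ satisfying (\ref{Muntz}), the numbers $S_l(\lambda)$, $l\in\mathcal L$, determine $r_0$, $\eta_0$ and $q$.
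\end{theorem}

Some remarks are in order.

\medskip
1) Equations (\ref{Dirac}) and (\ref{Maxwell}) see only the conformal class of $g$, so the first conclusion of Theorem \ref{Main} is optimal. Any finite number of partial waves may be discarded.

\medskip
2) Theorem \ref{Ball} allows the tails $r^{-3/2}$ of the transparent potentials of Newton and Sabatier, and $\Re\eta_0$ may be as small as we like. Such tails are therefore always visible in the presence of an absorbing core.

\medskip
3) The coefficients $R$ cannot be replaced by $|R|$ or by $T$: for electromagnetic fields, we show in Proposition \ref{Trans} that no smooth profile is determined by $T$ at one energy. For Dirac fields and $\Lambda>0$, uniqueness from $T$ was stated in \cite{DN2}, but it is pointed out in \cite{DGN} that the proof is incomplete. We make no use of that statement.

\medskip
4) Extremal horizons and non-separable metrics are not covered, and we do not know whether the constant $\frac12$ in (\ref{Muntz}) is optimal.

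\subsection{Overview of the proof}

Following Regge \cite{Re}, Loeffel \cite{Lo}, Ramm \cite{Ra} and \cite{DN2}, we replace the angular momentum by a complex variable $z$. Then $R=\gamma/\alpha$, where $\alpha$ and $\gamma$ are entire. Because of the flat end, they grow like $\Gamma(z)$ on the positive axis. The function $\gamma\tilde\alpha-\tilde\gamma\alpha$ vanishes at the physical angular momenta, but it may grow like $\Gamma(z)^2$, and this leaves room for positive zeros of density exactly $1$. An example is $\sin(\pi z)K_z(1)^2$, where $K_z$ is the Macdonald function. Thus the usual argument fails, even if all partial waves are known.

Absorption gives $|R|<1$ for real $z$, so we may consider instead
$$N=\frac1{1-|R|^2},\qquad \xi=\frac{R}{1-|R|^2}.$$
These are entire functions of $z$, again of growth $\Gamma(z)^2$. The differences $N-\tilde N$ and $\xi-\tilde\xi$ vanish at the physical angular momenta. They are also linked by the relation $|\xi|^2=N(N-1)$, and $\xi$ turns around the origin with angular speed at least $\pi-o(1)$. We show that this forces $N-\tilde N$ and $\Re(\xi-\tilde\xi)$ to have additional real zeros, of total density $1$. This is too many, and therefore $R(z)=\tilde R(z)$ for all $z$. It is the main new step.

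The rest relies on known methods. For Dirac fields we adapt the argument of \cite[Section 5]{DN2}, which follows Freiling and Yurko \cite{FY}. In the other cases we apply de Branges' uniqueness theorem for canonical systems.

Section \ref{Direct} puts all the radial equations in a common form. Section \ref{Complex} bounds the growth and the number of zeros of the scattering data. Section \ref{Asymp} studies the rotation of $R$, and Section \ref{Inverse} contains the proofs of the theorems.

\section{The direct problem}\label{Direct}

\subsection{The radial equations}\label{Radial}

We work with the equation
\begin{equation}\label{E}
 u''=\big(z^2a^2+\e za'+U\big)u\quad\text{on } I=(x_0,+\infty),\qquad \e\in\{0,1\},\quad x_0\ge-\infty,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H1)] The function $a$ is positive and $C^1$ on $I$, up to $x_0$ if $x_0$ is finite, and $a+|a'|$ is integrable near $x_0$. As $x\to+\infty$, $a\to0$ and $x^2a'\to-1$.
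\item[(H2)] The function $U$ is real and bounded, and $U+\lambda^2$ is integrable near $+\infty$. If $x_0=-\infty$, then $U+k^2$ is integrable near $-\infty$ for some $k>0$. If $x_0$ is finite, a number $\eta$ with $\Re\eta>0$ is given.
\end{itemize}
In particular $a^2$ and $a'$ belong to $L^1(I)$. Our four problems are of this type.

\medskip\noindent\emph{Electromagnetic fields.} Take $\e=0$, $U=-\lambda^2$ and $z=\sqrt{l(l+1)}$.

\medskip\noindent\emph{Dirac fields.} Write $z$ for $l$ in (\ref{Dirac}) and put $u=\psi_1+i\psi_2$, $v=\psi_1-i\psi_2$. The system becomes
\begin{equation}\label{uv}
 u'=zau+i\lambda v,\qquad v'=-zav+i\lambda u,
\end{equation}
and eliminating $v$ gives (\ref{E}) with $\e=1$ and $U=-\lambda^2$. This is the only case in which we take $\e=1$.

\medskip\noindent\emph{The absorbing ball.} For $\phi=r^{-1}u(r)Y_l$ we get (\ref{E}) with $x=r$, $x_0=r_0$, $a=1/r$, $\e=0$, $U=q-\lambda^2$ and $z=\sqrt{l(l+1)}$. The boundary condition is $u'=-i\eta u$, with $\eta=\eta_0+i/r_0$.

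\medskip\noindent\emph{Rotating black holes.} Let $\varrho=(r^2+J^2)^{1/2}$. Let $Y_{lm}$, $l\ge|m|$, be the eigenfunctions of azimuthal number $m$ of the operator
$$\mathcal A_J=-\Delta_{S^2}+J^2\lambda^2\sin^2\theta,$$
and let $z_l^2$ be the eigenvalues. For fixed $m$ they are simple, and $z_l=l+O(1)$ by the min-max principle. The function $e^{-i\lambda t}\varrho^{-1}u(x)Y_{lm}$ solves the wave equation if and only if $u$ solves (\ref{E}) with $\e=0$, $z=z_l$ and
\begin{equation}\label{UKerr}
 a=\frac{\sqrt\Delta}{\varrho^2},\qquad U=\frac{\varrho''}{\varrho}-2Jm\lambda a^2-\Big(\lambda-\frac{Jm}{\varrho^2}\Big)^2,
\end{equation}
where primes denote $x$-derivatives. At infinity, $x\sim r$, $a'\sim-r^{-2}$ and $U+\lambda^2=O(r^{-2})$. At the horizon, $a$, $a'$ and $U+k^2$ decay exponentially in $x$, with $k=\lambda-mJ/(r_+^2+J^2)$. So (H1) and (H2) hold when $m$ is non-superradiant.

\subsection{A stationary representation of the reflection coefficients}

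We write $[u_1,u_2]=u_1u_2'-u_1'u_2$, and $G^*(z)=\overline{G(\bar z)}$ for an entire function $G$. Let $f(x,z)$ be the solution of (\ref{E}) defined by
\begin{align*}
 &f\sim\sqrt{\lambda/k}\;e^{-ikx}\ \text{ as } x\to-\infty, &&\text{if } x_0=-\infty,\\
 &f(x_0)=\sqrt{\lambda/\Re\eta},\quad f'(x_0)=-i\eta f(x_0), &&\text{if } x_0>-\infty.
\end{align*}
The terms of (\ref{E}) that contain $z$ are integrable in $x$ and polynomial in $z$. The usual Volterra equations therefore show that $f$ is entire in $z$ and that
$$f(x,z)=\alpha(z)e^{-i\lambda x}+\gamma(z)e^{i\lambda x}+o(1),\qquad x\to+\infty.$$
These asymptotics can be differentiated in $x$ and hold locally uniformly in $z$. The functions $\alpha$ and $\gamma$ are entire and have no common zero. For real $z$ we have $[f,\bar f]=2i\lambda$, hence
\begin{equation}\label{Unit}
 |\alpha|^2-|\gamma|^2=1 .
\end{equation}
Since $[f,\partial_zf]'=(2za^2+\e a')f^2$ and $[f,\partial_zf]$ vanishes at $x_0$, we also have
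\begin{equation}\label{Var}
 2i\lambda\,(\alpha\,\partial_z\gamma-\gamma\,\partial_z\alpha)=\int_I(2za^2+\e a')f^2\,dx .
\end{equation}

We set $R(z)=\gamma(z)/\alpha(z)$. At the physical values of $z$, this is the electromagnetic reflection coefficient. It is also the eigenvalue of $\mathcal R_m(\lambda)$ on $Y_{lm}$, and it equals $(-1)^{l+1}S_l$ for the ball. For Dirac fields, $u=if$ corresponds to the solution $\psi^-$ such that
\begin{equation}\label{psim}
 \psi^-\sim(0,e^{-i\lambda x})\ \text{ at }-\infty,\qquad \psi^-\sim(i\gamma e^{i\lambda x},\alpha e^{-i\lambda x})\ \text{ at }+\infty,
\end{equation}
so that the reflection coefficient is $iR(l)$. In all cases $\alpha$ is even. This is clear if $\e=0$, and for Dirac fields it follows from the symmetry $(\psi_1,\psi_2,z)\mapsto(-\psi_1,\psi_2,-z)$.

Finally, we introduce the entire functions
$$N=\alpha\alpha^*,\qquad \xi=\gamma\alpha^*.$$
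For real $z$, (\ref{Unit}) gives
\begin{equation}\label{Nxi}
 N=\frac1{1-|R|^2},\qquad \xi=\frac R{1-|R|^2},\qquad |\xi|^2=N(N-1).
\end{equation}

\section{Complexification of the angular momentum}\label{Complex}

\subsection{Growth of the solutions}

Choose a positive $C^1$ function $k_0$ equal to $\lambda$ near $+\infty$ and to $k$ near $-\infty$. If $x_0$ is finite, take $k_0=\lambda$. Then $U_1=U+k_0^2\in L^1(I)$. For a nonzero solution $u$ of (\ref{E}) we put
$$p=(k_0^2+|z|^2a^2)^{1/2},\qquad E_u=p^2|u|^2+|u'|^2 .$$

\begin{lemma}\label{Energy}
As $|z|\to\infty$ in $\C$, uniformly in $u$ and in $x,x'\in I$,
\begin{equation}\label{En}
 |\log E_u(x')-\log E_u(x)|\le(2+o(1))|\Re z|\log|z|+o(|z|).
\end{equation}
For fixed $x_1\in I$ and $c_0>0$, the left side is $O(|z|)$ if $x,x'\le x_1$, or if $x,x'\ge c_0|z|$. In particular,
\begin{equation}\label{Upper}
 \log\big(|\alpha(z)|+|\gamma(z)|\big)\le(1+o(1))|\Re z|\log|z|+o(|z|).
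\end{equation}
\end{lemma}

\begin{proof}
By (\ref{E}),
$$E_u'=2pp'|u|^2+2\Re\Big(\big((|z|^2+z^2)a^2+\e za'+U_1\big)u\bar u'\Big).$$
We have $\big||z|^2+z^2\big|=2|z||\Re z|$, $2|uu'|\le E_u/p$ and $|p'|\le|k_0'|+|z||a'|$. Hence
$$|(\log E_u)'|\le2|\Re z|\,\frac{|z|a^2}{p}+\frac{2|k_0'|+3|z||a'|+|U_1|}{p}.$$
The function $p$ is bounded below and tends to infinity pointwise. By dominated convergence, the integral over $I$ of the last term is $o(|z|)$. Next, $|z|a^2/p\le\min(a,C|z|a^2)$ and $a\sim1/x$. The integral of $|z|a^2/p$ is thus $O(1)$ over $(x_0,x_1)$ and over $(c_0|z|,\infty)$, and at most $(1+o(1))\log|z|$ over $I$. This proves the first two assertions. The last one follows because $E_f$ tends to $2\lambda^2(|\alpha|^2+|\gamma|^2)$ at $+\infty$, and its limit at $x_0$ is $O(1+|z|^2)$.
\end{proof}

\subsection{Carleman's formula and the number of real zeros}

For an entire function $G\not\equiv0$, let $n_G(t)$ be the number of its zeros in the real interval $[1,t]$, counted with multiplicity.

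\begin{prop}\label{Zeros}
Consider two equations (\ref{E}), and let $G\not\equiv0$ be a linear combination of $N,\xi,\xi^*,\tilde N,\tilde\xi,\tilde\xi^*$. Then
$$\int_1^\rho\frac{n_G(t)}{t^2}\,dt\le(1+o(1))\log\rho,\qquad\rho\to\infty.$$
\end{prop}

\begin{proof}
Let $r_je^{i\theta_j}$ be the zeros of $G$ in the right half-plane. Carleman's formula \cite[Section 1.2]{Bo} reads
\begin{align*}
 \sum_{1\le r_j\le\rho}\Big(\frac1{r_j}-\frac{r_j}{\rho^2}\Big)\cos\theta_j
 ={}&\frac1{\pi\rho}\int_{-\pi/2}^{\pi/2}\log|G(\rho e^{i\theta})|\cos\theta\,d\theta\\
 &+\frac1{2\pi}\int_1^\rho\Big(\frac1{y^2}-\frac1{\rho^2}\Big)\log|G(iy)G(-iy)|\,dy+O(1).
\end{align*}
All terms on the left are nonnegative, and the real zeros contribute $\int_1^\rho n_G(t)(t^{-2}+\rho^{-2})\,dt$. By (\ref{Upper}), $\log|G(z)|\le(2+o(1))|\Re z|\log|z|+o(|z|)$. So the first term on the right is at most $(1+o(1))\log\rho$, and the second is at most $o(\log\rho)$.
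\end{proof}

\section{Large $z$ asymptotics of the scattering data}\label{Asymp}

In this section $z\to+\infty$ is real. We fix $x_1>\max(0,x_0)$ such that $a\ge\frac9{10x}$ and $|a'|\le2/x^2$ for $x\ge x_1$. We also fix $c_0>0$ such that $c_0^2\|U\|_\infty\le\frac15$ and $c_0\lambda\le\frac9{10}$.

\subsection{Tunnelling through the barrier}

\begin{lemma}\label{Lower}
We have $\log|\alpha(z)|\ge\frac34z\log z-O(z)$.
\end{lemma}

\begin{proof}
Let $\nu=3z/4$. For large $z$ and $x_1\le x\le c_0z$, we have $z^2a^2+\e za'+U\ge\nu(\nu-1)/x^2$. By Sturm comparison, the real solution with $u(x_1)=1$ and $u'(x_1)=\nu/x_1$ satisfies $u(x)\ge(x/x_1)^\nu$ on this interval. We can write $u=\Re(\kappa f)$ with $|\kappa|=|[f,u]|/\lambda$. Evaluating the Wronskian at $x_1$ and using Lemma \ref{Energy}, we get $|\kappa|\le e^{O(z)}$. Hence $\log|f(c_0z,z)|\ge\nu\log z-O(z)$. We conclude with Lemma \ref{Energy} on $[c_0z,\infty)$ and the inequality $|\gamma|<|\alpha|$.
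\end{proof}

\subsection{The rotation of the reflection coefficient}

\begin{lemma}\label{WKB}
Uniformly over the real solutions of (\ref{E}) that behave like $\cos(\lambda x+\mathrm{const})$ at $+\infty$,
$$z\int_{x_1}^\infty a^2u^2\,dx\ge\frac{\pi\lambda}4-o(1).$$
\end{lemma}

\begin{proof}
Fix $s_0>1/\lambda$. For large $z$ and $x\ge s_0z$, the function $b=(\lambda^2-z^2a^2)^{1/2}$ lies between two positive constants. The equation reads $u''=(Q-b^2)u$ with $Q=\e za'+U+\lambda^2$. Write $u=Ab^{-1/2}\cos\vartheta$ and $u'=-Ab^{1/2}\sin\vartheta$. Then $A^2\to\lambda$ as $x\to+\infty$, and
$$\vartheta'=b-\frac Qb\cos^2\vartheta-\frac{b'}{2b}\sin2\vartheta,\qquad (\log A^2)'=\frac{b'}b\cos2\vartheta-\frac Qb\sin2\vartheta .$$
The integrals of $|b'|$ and $|Q|$ over $[s_0z,\infty)$ are $O(1)$, and so is that of $|\vartheta'-b|$. It follows that the integral of $be^{2i\vartheta}$ over any bounded subinterval is $O(1)$, uniformly.

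Put $x=zs$. As a function of $s\ge s_0$, $\omega_z=be^{2i\vartheta}$ is bounded, and its integral over any bounded interval is $O(1/z)$. Approximating by step functions, we deduce that
\begin{equation}\label{RL}
 \sup_{s_1\ge s_0}\Big|\int_{s_1}^\infty G_z\,\omega_z\,ds\Big|\to0\quad\text{whenever $G_z$ converges in $L^1(s_0,\infty)$,}
\end{equation}
uniformly in $u$. Now $za(zs)\to1/s$ and $z^2a'(zs)\to-1/s^2$, with the bounds $C/s$ and $C/s^2$. By dominated convergence, (\ref{RL}) applies to $G_z=zb'/b^2$, to $z^2a'/b^2$ and to $(za)^2/b^2$.

The first two cases, together with $\int_{s_0z}^\infty|U+\lambda^2|\,dx\to0$, show that $A^2=\lambda+o(1)$ uniformly on $[s_0z,\infty)$. The third then gives
$$z\int_{s_0z}^\infty a^2u^2\,dx=\int_{s_0}^\infty\frac{(za)^2A^2}{2b}(1+\cos2\vartheta)\,ds\longrightarrow\frac\lambda2\int_{s_0}^\infty\frac{ds}{s^2\sqrt{\lambda^2-s^{-2}}}=\frac\lambda2\arcsin\frac1{\lambda s_0}.$$
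It remains to let $s_0$ decrease to $1/\lambda$.
\end{proof}

\begin{prop}\label{Rotation}
For large real $z$ we have $R(z)\ne0$, and
$$\limsup_{z\to+\infty}\frac d{dz}\arg R(z)\le-\pi .$$
\end{prop}

\begin{proof}
By (\ref{Unit}) and Lemma \ref{Lower}, $|R|\to1$. From (\ref{Var}),
$$-\frac d{dz}\arg R=\frac1{2\lambda}\int_I(2za^2+\e a')\,\Re\frac{f^2}{\alpha\gamma}\,dx .$$
On $(x_0,x_1)$ we have $|f|\le e^{O(z)}$, so this part of the integral tends to $0$ by Lemma \ref{Lower}. On $(x_1,\infty)$ the weight $2za^2+\e a'$ equals $(2z+O(1))a^2$.

Write $R=|R|e^{2i\tau}$, and let $u_1,u_2$ be the real solutions asymptotic to $\cos(\lambda x+\tau)$ and $\sin(\lambda x+\tau)$. Comparing the asymptotics at $+\infty$, we find for a suitable square root
$$\frac f{\sqrt{\alpha\gamma}}=c_+u_1-ic_-u_2,\qquad c_\pm=|R|^{-1/2}\pm|R|^{1/2}.$$
Therefore $\Re(f^2/\alpha\gamma)=c_+^2u_1^2-c_-^2u_2^2$, with $c_+^2\ge4$. Since $1-|R|\le|\alpha|^{-2}$, Lemma \ref{Lower} gives $c_-^2\le\exp(-3z\log z+O(z))$. By (\ref{En}), $\sup u_2^2\le\exp((2+o(1))z\log z)$. So the contribution of $u_2$ tends to $0$, and
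$$-\frac d{dz}\arg R\ge\frac{4z-O(1)}{\lambda}\int_{x_1}^\infty a^2u_1^2\,dx-o(1).$$
Lemma \ref{WKB} completes the proof.
\end{proof}

\section{The inverse scattering problem}\label{Inverse}

\subsection{Uniqueness of the interpolation}

\begin{theorem}\label{Interp}
Consider two of the equations of Section \ref{Radial}, with the same $\lambda$ and $\e$. Let $\mathcal Z\subset[1,\infty)$ be a set whose counting function $n(t)=\#(\mathcal Z\cap[1,t])$ is finite and satisfies
$$d:=\limsup_{\rho\to\infty}\frac1{\log\rho}\int_1^\rho\frac{n(t)}{t^2}\,dt>\frac12 .$$
If $R=\tilde R$ on $\mathcal Z$, then $(\tilde\alpha,\tilde\gamma)=\mu\,(\alpha,\gamma)$ on $\C$ for some constant $\mu\neq0$.
\end{theorem}

\begin{proof}
Put $Z=\xi-\tilde\xi$ and $Y=N-\tilde N$. By (\ref{Nxi}), both vanish on $\mathcal Z$. For real $z$, $|\xi|=\sqrt{N(N-1)}$ is an increasing function of $N$ whose derivative is at least $1$. Hence, on the real axis,
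\begin{equation}\label{YZ}
 |Y|\le|Z|,\qquad \operatorname{sign}Y=\operatorname{sign}(|\xi|-|\tilde\xi|).
\end{equation}

Suppose that $Z\not\equiv0$. At least one of $(Z+Z^*)/2$ and $(Z-Z^*)/2i$ is not identically zero, and we call it $G$. Fix $\delta\in(0,1)$. By Proposition \ref{Rotation} there is $z_*\ge1$ such that, on $[z_*,\infty)$, the functions $\xi$ and $\tilde\xi$ do not vanish and their arguments decrease with speed at least $\pi(1-\delta)$.

Let $t>z_*$, and let $P$ be the monic polynomial whose roots are the zeros of $Z$ in $[z_*,t]$, with their multiplicities. Then $\deg P\ge n(t)-C$, where $C$ denotes constants independent of $t$. By (\ref{YZ}) we can write
$$Z=PZ_1,\qquad Y=PY_1,$$
where $Z_1,Y_1$ are analytic, $Y_1$ is real, and $Z_1$ does not vanish on $[z_*,t]$. Let $j$ be the number of distinct zeros of $Y_1$ in $[z_*,t]$ if $Y\not\equiv0$, and let $j=0$ if $Y\equiv0$. We claim that
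\begin{equation}\label{Wind}
 \arg Z_1(z_*)-\arg Z_1(t)\ge\pi(1-\delta)(t-z_*)-\pi(j+1),
\end{equation}
where $\arg Z_1$ is a continuous branch on $[z_*,t]$.

Assume first that $Y\not\equiv0$, and let $K$ be one of the at most $j+1$ components of $[z_*,t]\setminus\{Y_1=0\}$. Define $\zeta=\xi$ where $Y\ge0$, and $\zeta=\tilde\xi$ where $Y<0$. The zeros of $Y$ in $K$ are roots of $P$, and there $\xi=\tilde\xi$. So $\zeta$ is continuous and piecewise smooth on $K$, and its argument decreases with speed at least $\pi(1-\delta)$. By (\ref{YZ}),
$$\Re(Z\bar\xi)=|\xi|^2-\Re(\tilde\xi\bar\xi)>0\ \text{ if }Y>0,\qquad
 \Re(Z\bar{\tilde\xi})=\Re(\xi\bar{\tilde\xi})-|\tilde\xi|^2<0\ \text{ if }Y<0 .$$
Thus $Y\Re(Z\bar\zeta)\ge0$. Dividing by $P^2$ and using continuity, we get $Y_1\Re(Z_1\bar\zeta)\ge0$ on $K$. Since $Y_1$ has a constant sign on $K$, the nonvanishing function $Z_1/\zeta$ stays in a fixed closed half-plane bounded by the imaginary axis. Hence $\arg Z_1$ decreases along $K$ by at least $\pi(1-\delta)|K|-\pi$. Summing over the components gives (\ref{Wind}).

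If $Y\equiv0$, write $\xi=|\xi|e^{i\theta}$ and $\tilde\xi=|\xi|e^{i\tilde\theta}$ with continuous $\theta,\tilde\theta$. Then $Z_1e^{-i(\theta+\tilde\theta)/2}$ is purely imaginary, continuous and nonzero. So $\arg Z_1-(\theta+\tilde\theta)/2$ is constant, and (\ref{Wind}) holds again.

On the real axis, $G/P$ is the real or the imaginary part of $Z_1$. By (\ref{Wind}) it has at least $(1-\delta)(t-z_*)-j-2$ zeros in $[z_*,t]$. Adding the roots of $P$, we obtain for all $t>z_*$
\begin{align*}
 n_G(t)+n_Y(t)&\ge2n(t)+(1-\delta)t-C &&\text{if }Y\not\equiv0,\\
 n_G(t)&\ge n(t)+(1-\delta)t-C &&\text{if }Y\equiv0.
\end{align*}
We integrate against $t^{-2}dt$ and apply Proposition \ref{Zeros}. This gives $2\ge2d+1-\delta$ in the first case and $1\ge d+1-\delta$ in the second. As $d>\frac12$, both are false for small $\delta$.

Hence $Z\equiv0$, and then $Y\equiv0$ by (\ref{YZ}). So $R=\xi/N=\tilde R$ on the real axis, and $\gamma\tilde\alpha=\tilde\gamma\alpha$ on $\C$. Neither pair $(\alpha,\gamma)$, $(\tilde\alpha,\tilde\gamma)$ has a common zero, so $\mu=\tilde\alpha/\alpha$ is entire and has no zeros. By (\ref{Upper}), $\alpha$ and $\tilde\alpha$ are entire functions of $z^2$ of order at most $\frac12$. Hadamard's theorem shows that $\mu$ is constant.
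\end{proof}

If $\mathcal Z$ consists of distinct numbers $z_l=l+O(1)$, $l\in\mathcal L$, the condition $d>\frac12$ is exactly (\ref{Muntz}). In the proofs of Theorems \ref{Main} and \ref{Rotating} we translate the variable $x$ of the second black hole so that $c=0$. This preserves (H1) and (H2).

\subsection{Dirac fields}

\begin{proof}[Proof of Theorem \ref{Main} for Dirac fields]
Since $\alpha(0)=\tilde\alpha(0)=1$, Theorem \ref{Interp} gives $\alpha=\tilde\alpha$ and $\gamma=\tilde\gamma$. As in \cite{DN2}, we use the Liouville variable $X=\int_{-\infty}^xa$, which now ranges over $(0,\infty)$, and we denote the inverse map by $x=h(X)$.

Let $\Phi(x,z)$ be the fundamental matrix of (\ref{Dirac}), with $z$ in place of $l$, that is asymptotic to $e^{i\Ga\lambda x}$ at $-\infty$. It is entire in $z$, has determinant $1$, and satisfies $\|\Phi\|\le e^{|z|X}$ and $\Phi(x,-z)=\Ga\Phi(x,z)\Ga$. For imaginary $z$ the system is skew-Hermitian, so $\Phi$ is unitary. Fix $X>0$ and put
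$$\Pi(z)=\Phi(h(X),z)\,\tilde\Phi(\tilde h(X),z)^{-1}.$$
This matrix is entire of exponential type and is bounded on the imaginary axis. We now estimate it as $z\to+\infty$.

The second column of $\Phi$ is the solution $\psi^-$ of (\ref{psim}). For real $z$, the first column is $(\overline{\psi_2^-},\overline{\psi_1^-})$. By (\ref{psim}) and (\ref{Unit}), the solution $\psi^+=\Phi\cdot(\alpha,i\bar\gamma)^{\mathsf T}$ is asymptotic to $(e^{i\lambda x},0)$ at $+\infty$, and $\det(\psi^+,\psi^-)=\alpha$. As $\alpha,\gamma$ are the same for both black holes, $\Pi=(\psi^+,\psi^-)(\tilde\psi^+,\tilde\psi^-)^{-1}$. Hence
\begin{equation}\label{Pi}
 \|\Pi(z)\|\le\frac{|\psi^+||\tilde\psi^-|+|\psi^-||\tilde\psi^+|}{|\alpha|}\le e^{zX}\,\frac{|\psi^+|+|\tilde\psi^+|}{|\alpha|},
\end{equation}
where the solutions are evaluated at $x=h(X)$ and at $\tilde h(X)$ respectively.

Let $(u,v)$ be the solution of (\ref{uv}) given by $\psi^+$. Set $S=|u|^2+|v|^2=2|\psi^+|^2$ and $D=|v|^2-|u|^2$. Then
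$$S'=-2zaD,\qquad D'\le-2(za-\lambda)S .$$
Fix $X'\in(0,X)$ and put $x'=h(X')$. For large $z$ we have $za\ge\lambda$ on $[x',c_0z]$, so $D$ is nonincreasing there.

Suppose that $D(x)<0$. Then $S$ increases on $[x,c_0z]$, and $S(x)\le S(c_0z)\le e^{O(z)}$ by Lemma \ref{Energy} and (\ref{uv}). This gives $|\alpha|\le|\psi^+(x)||\psi^-(x)|\le e^{O(z)}$, which contradicts Lemma \ref{Lower} for large $z$.

So $D\ge0$ on $[x',x]$, and there $(|v|^2)'\le-2(za-\lambda)|v|^2$. Since $S(x')\le4|\alpha|^2e^{2zX'}$, we obtain
$$S(x)\le2|v(x)|^2\le CS(x')e^{-2z(X-X')}\le C|\alpha|^2e^{-2z(X-2X')},$$
with $C$ independent of $z$. The same bound holds for $\tilde\psi^+$, and $X'$ is arbitrarily small. By (\ref{Pi}), $\|\Pi(z)\|\le e^{o(|z|)}$ as $z\to+\infty$, and by symmetry as $z\to-\infty$.

The Phragm\'en-Lindel\"of theorem \cite[Theorem 6.2.4]{Bo} now shows that $\Pi$ is bounded on $\C$. So $\Pi(z)=\Pi(0)=e^{i\Ga\lambda(h(X)-\tilde h(X))}$, that is,
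$$e^{-i\Ga\lambda h(X)}\Phi(h(X),z)=e^{-i\Ga\lambda\tilde h(X)}\tilde\Phi(\tilde h(X),z).$$
The coefficient of $z$ in the upper right entry of the left side is $i\int_0^Xe^{-2i\lambda h(s)}ds$. Therefore $e^{-2i\lambda h}=e^{-2i\lambda\tilde h}$ on $(0,\infty)$, and $\tilde h=h+\sigma$ for a constant $\sigma$. Differentiating, we get $a(x)=\tilde a(x+\sigma)$.

By (\ref{Metric}), this translation is a conformal map. For a metric $F\,dt^2-F^{-1}dr^2-r^2d\omega^2$ we have $r'=F=r^2a^2$. Hence $1/r(x)=\int_x^\infty a^2$, and $a$ determines both $r$ and $F$.
\end{proof}

\subsection{Electromagnetic and scalar fields}

We use de Branges' uniqueness theorem (\cite{dB}; see also \cite[Chapter 5]{Rem}) in the following form. Let $H$ be an integrable function on an interval, whose values are real nonnegative symmetric $2\times2$ matrices of positive trace. Let $\mathcal M(w)$ be the transfer matrix, from one end of the interval to the other, of the system
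\begin{equation}\label{Can}
 y'=w\begin{pmatrix}0&-1\\1&0\end{pmatrix}Hy .
\end{equation}
Then the entire function $\mathcal M$ determines the total integral of $\operatorname{tr}H$. It also determines $H/\operatorname{tr}H$ almost everywhere, as a function of the variable $\int^x\operatorname{tr}H$ measured from the left end.

For $\e=0$, let $e=e_1+ie_2$ be the solution of $e''=Ue$ that is asymptotic to $e^{i\lambda x}$ at $+\infty$. It is bounded on $I$ and $[e_1,e_2]=\lambda$.

\begin{prop}\label{Liouville}
Let $\e=0$, and assume that $(\tilde\alpha,\tilde\gamma)=\mu(\alpha,\gamma)$ for a constant $\mu$. Then there is an increasing $C^2$ diffeomorphism $\chi:I\to\tilde I$ such that
\begin{equation}\label{chi}
 (\tilde a\circ\chi)\,\chi'=a,\qquad \tilde e\circ\chi=\pm\sqrt{\chi'}\,e .
\end{equation}
\end{prop}

\begin{proof}
Write a solution of (\ref{E}) as $u=y_1e_1+y_2e_2$, $u'=y_1e_1'+y_2e_2'$. Then $y$ solves (\ref{Can}) with $w=z^2$ and $H_{ij}=\lambda^{-1}a^2e_ie_j$, which is integrable. For $u=f$, the limit $y^0$ of $y$ at $x_0$ does not depend on $w$, and
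$$\mathcal M(w)y^0=\big(\alpha+\gamma,\ i(\gamma-\alpha)\big)^{\mathsf T}.$$
So $\tilde{\mathcal M}(w)\tilde y^0=\mu\mathcal M(w)y^0$. Taking $w=0$ gives $\tilde y^0=\mu y^0$. The vectors $y^0$ and $\overline{y^0}$ are independent by (\ref{Unit}), and the transfer matrices are real for real $w$. Hence $\mathcal M=\tilde{\mathcal M}$.

The traces of $H$ and $\tilde H$ are positive and $C^1$. De Branges' theorem therefore yields a $C^2$ diffeomorphism $\chi$ with $(\tilde H\circ\chi)\chi'=H$. This means that
$$\sqrt{\chi'}\,(\tilde a\tilde e)\circ\chi=\pm ae,$$
and the sign is constant by continuity. Taking the Wronskian of the real and imaginary parts on each side, we get $\lambda(\tilde a\circ\chi)^2\chi'^2=\lambda a^2$. Both formulae in (\ref{chi}) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for electromagnetic fields]
We apply Theorem \ref{Interp} and Proposition \ref{Liouville}. Here $e=\tilde e=e^{i\lambda x}$, so taking moduli in (\ref{chi}) gives $\chi'=1$. Thus $a(x)=\tilde a(x+\sigma)$, and we conclude as for Dirac fields.
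\end{proof}

\begin{proof}[Proof of Theorem \ref{Ball}]
Again (\ref{chi}) holds, now with $a=\tilde a=1/r$. The first formula shows that $\chi(r)/r$ is constant. Since $|e|$ and $|\tilde e|$ tend to $1$, the second shows that this constant is $1$. Hence $r_0=\tilde r_0$ and $\tilde e=\pm e$. As $e$ does not vanish, $q=\tilde q$ almost everywhere. Finally, $f(\cdot,0)=\alpha(0)\bar e+\gamma(0)e$ is proportional to $\tilde f(\cdot,0)$, so $\eta=\tilde\eta$ and $\eta_0=\tilde\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rotating}]
Fix one of the three values of $m$. The operator $1-\mathcal R_m^*\mathcal R_m$ has the eigenvalues $1/N(z_l)$, which are positive and tend to $0$ by Lemma \ref{Lower}. Each of its eigenspaces is thus finite dimensional and invariant under $\mathcal A_J$. It is also invariant under $\mathcal A_{\tilde J}$, hence under multiplication by $(J^2-\tilde J^2)\lambda^2\sin^2\theta$. This multiplication has no eigenvector unless it vanishes, so $J^2=\tilde J^2$.

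The two black holes then have the same $Y_{lm}$ and the same $z_l$, and $R(z_l)=\tilde R(z_l)$ for all $l$. So (\ref{chi}) holds. It says that $\chi$ preserves the Liouville variable
$$X=\int_{-\infty}^xa=\int_{r_+}^r\frac{dr}{\sqrt\Delta},$$
and that $\sqrt a\,e$ and $\pm\sqrt{\tilde a}\,\tilde e$ are the same function of $X$. By (\ref{UKerr}), the nonvanishing function $\sqrt a\,e$ satisfies $\partial_X^2(\sqrt a\,e)=V_m\sqrt a\,e$, where
$$V_m=\frac U{a^2}+\frac{\partial_X^2\sqrt a}{\sqrt a}=V_0+2\lambda mJ\Big(\frac{r^2+J^2}\Delta-1\Big)-\frac{m^2J^2}\Delta$$
and $V_0$ is independent of $m$. Thus $V_m(X)=\tilde V_m(X)$ for three values of $m$, and the coefficients of $m^2$ and of $m$ agree. Since $J\neq0$, we get, as functions of $X$,
$$\Delta=\tilde\Delta,\qquad J(r^2+J^2-\Delta)=\tilde J(\tilde r^2+J^2-\Delta).$$
Letting $X\to0$ shows that $J$ and $\tilde J$ have the same sign. Hence $J=\tilde J$ and $r(X)=\tilde r(X)$, which completes the proof.
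\end{proof}

\subsection{The transmission coefficients do not suffice}

The construction below is a double Darboux transformation \cite{Cr}, followed by a change of variable.

\begin{prop}\label{Trans}
Let $a$ be a smooth function satisfying (\ref{A}), and let $\lambda>0$. There is a smooth $\tilde a$ satisfying (\ref{A}), which is not a translate of $a$, such that the electromagnetic transmission coefficients satisfy $T(\lambda,l)=\tilde T(\lambda,l)$ for all $l$.
\end{prop}

\begin{proof}
We regard $f$, $\alpha=1/T$ and $\gamma$ as functions of $w=z^2$. Replacing $a(x)$ by $a(-x)$ changes $(\alpha,\gamma)$ into $(\alpha,-\gamma^*)$. If all the zeros of $\gamma$ were real, $\gamma^*/\gamma$ would be a constant of modulus $1$, and some translate of $a(-x)$ would have the same pair $(\alpha,\gamma)$ as $a$. The proof of Proposition \ref{Liouville} uses only $a^2\in L^1$, so $a(-x)$ would be a translate of $a$. This is impossible, because $a$ is integrable at one end only.

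So $\gamma(w_0)=0$ for some $w_0\notin\R$. The solution $\phi=f(\cdot,w_0)$ is asymptotic to a multiple of $e^{-i\lambda x}$ at both ends. Let $\omega=[\phi,\bar\phi]$. Since $\omega'=(\bar w_0-w_0)a^2|\phi|^2$, the real function $\omega/2i\lambda$ is monotone. Its limits are $1$ and $|\alpha(w_0)|^2>0$, so $1/\omega$ is bounded. Crum's formula, applied in the Liouville variable, shows that
$$u^\sharp=(w-\bar w_0)u-(w_0-\bar w_0)\,\phi\,\frac{[u,\bar\phi]}\omega$$
maps the solutions of $u''=(wa^2-\lambda^2)u$ to solutions of $u''=(wa^2+U^\sharp)u$, where $U^\sharp$ is real and independent of $w$. At both ends, this map multiplies the coefficient of $e^{-i\lambda x}$ by $w-w_0$ and that of $e^{i\lambda x}$ by $w-\bar w_0$.

For $w=0$ and $u=e^{i\lambda x}$ we obtain, up to a constant factor, the solution
$$e^\sharp=e^{i\lambda x}+\frac{w_0-\bar w_0}{\bar w_0}\,\frac{\phi B}\omega,\qquad B=[e^{i\lambda x},\bar\phi].$$
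Here $B'=\bar w_0a^2e^{i\lambda x}\bar\phi$ and $B\to0$ at both ends. As $x\to+\infty$, we have $\bar\phi=\overline{\alpha(w_0)}e^{i\lambda x}+O(1/x)$, and an integration by parts gives $B=O(x^{-2})$. Since $\Im(\overline{e^\sharp}(e^\sharp)')=\lambda$, we can write $e^\sharp=\beta e^{i\lambda\tilde x}$ with $\beta>0$ and $d\tilde x/dx=\beta^{-2}$. At both ends, $\beta\to1$ and $e^{i\lambda(\tilde x-x)}\to1$. Moreover $\beta'$ is bounded, and it is $O(x^{-2})$ at $+\infty$. It follows that $\tilde a(\tilde x)=\beta(x)^2a(x)$ satisfies (\ref{A}).

In the variable $\tilde x$, the function $\tilde u=u^\sharp/\beta$ solves $\tilde u''=(w\tilde a^2-\lambda^2)\tilde u$. Taking $u=f/(w-w_0)$, we find
$$\tilde\alpha=\alpha,\qquad\tilde\gamma=\frac{w-\bar w_0}{w-w_0}\,\gamma .$$
Thus $\tilde T=T$. Since $\tilde\gamma/\gamma$ is not constant, $\tilde a$ is not a translate of $a$.
\end{proof}

\end{document}
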